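# The topological classification of three-dimensional intersections of ellipsoids with generic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artal, López de Medrano and Lozano showed that the smoothings of the intersection of ellipsoids associated with the octahedron give five 3-manifolds. We classify up to homeomorphism all three-dimensional intersections of coaxial ellipsoids that are smooth or have only generic singularities. The main geometric step is a rigidity theorem for the maximal abelian covers of right-angled hyperbolic polytopes. As an application, the intersection associated with the $q$-gonal antiprism, $q\ge5$, has exactly $p(2q)+1$ smoothings up to homeomorphism, where $p$ is the partition function.

## 1. Introduction

An intersection of coaxial ellipsoids and its polytope are
$$Z=\Big\{x\in\mathbb R^n:\ \sum A_ix_i^2=0,\ \sum x_i^2=1\Big\},\qquad P=\Big\{r\in\mathbb R^n_{\ge0}:\ \sum A_ir_i=0,\ \sum r_i=1\Big\},$$
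where the $A_i$ are real vectors. Throughout, $\dim P=3$, the polytope lies in no coordinate hyperplane, and $Z$ has at most *generic singularities* in the sense of [ALL1]. This means that each facet of $P$ lies in exactly one coordinate hyperplane, each edge in exactly two, and each vertex in at most four.

Thus $n=m+\tau+\kappa$, where $m$ is the number of facets, $\tau$ hyperplanes meet $P$ in a single (necessarily trivalent) vertex, and $\kappa$ hyperplanes miss $P$. When $\tau=\kappa=0$ we write $Z=Z(P)$. For simple $P$ this is the real moment-angle manifold of $P$.

### Previous results

The paper [ALL1] determines the smoothings of $Z(P)$ for the square pyramid, the triangular bipyramid and the octahedron. Its main theorem gives seven smoothings of the octahedron up to symmetry, which yield five manifolds. The sequel [ALL2] treats pyramids.

Smooth intersections with two homogeneous equations were studied by Wall [Wa] and López de Medrano [LdM], and vertex truncation by Gitler and López de Medrano [GL]. The most general result in dimension three is due to Erokhovets [Er2], who found the prime and geometric decompositions of $Z(P)$ for every simple 3-polytope. This describes each manifold, but does not say which polytopes give the same one.

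That question has been studied for related spaces. Compact right-angled hyperbolic polyhedra are determined by their small covers [BEMPP] and by their *complex* moment-angle manifolds [FMW]; see [Er3] for truncated ideal polyhedra. Bosio [Bo] introduced *puzzle moves*, which preserve the complex moment-angle manifold. He conjectured that for 3-polytopes they account for all graded diffeomorphisms between these manifolds.

### New results

A *square* in a triangulation is a 4-cycle without chords. Its *diagonals* are its two pairs of opposite vertices. A *marked sphere* is a simplicial triangulation of $S^2$ with a set of marked vertices, such that the link of each marked vertex is a square of unmarked vertices.

The cell decomposition dual to $\partial P$ consists of triangles and quadrangles. Subdividing each quadrangle by a marked central vertex gives a marked sphere $K(P)$, because two opposite facets at a 4-valent vertex meet only in that vertex. For the same reason:

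$(*)$ The links of distinct marked vertices have no common diagonal.

A triangulation of $S^2$ is *flag* if it is not a tetrahedron and all its 3-cycles bound faces. A 3-cycle of $K(P)$ that does not bound a face contains no marked vertex. Cut along all such cycles and fill each cut with a triangle. The resulting marked spheres are the *summands* of $P$. Each is an unmarked tetrahedron or is flag, and each satisfies $(*)$.

A *twist* cuts a marked sphere along a square $(a,b,c,d)$ of unmarked vertices and reglues the two discs by the map exchanging $a,c$ and fixing $b,d$. For unmarked spheres this is a puzzle move. Two marked spheres are *twist-equivalent* if they become isomorphic after finitely many twists.

**Theorem A.** *Let $Z,Z'$ be three-dimensional intersections of coaxial ellipsoids with at most generic singularities. They are homeomorphic if and only if $\tau=\tau'$, $\kappa=\kappa'$, and there is a bijection between the summands of $P$ and those of $P'$ under which corresponding summands are twist-equivalent.*

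This is a finite combinatorial criterion. It covers the singular intersections as well as all their smoothings and partial smoothings. For simple flag polytopes it proves the real analogue of Bosio's conjecture; we make no claim about the complex case.

For a right-angled polytope $R\subset\mathbb H^d$ of finite volume with reflection group $W_R$, put $Y(R)=\mathbb H^d/[W_R,W_R]$. If $R$ has $m$ facets, this is a manifold cover of $R$ with deck group $(\mathbb Z/2)^m$.

**Theorem B.** *For $d\ge3$, every isometry $Y(R)\to Y(R')$ is induced by an isometry $R\to R'$, followed by a deck transformation. In particular $\operatorname{Isom}Y(R)=(\mathbb Z/2)^m\rtimes\operatorname{Isom}R$.*

The octahedron is the triangular antiprism. The $q$-gonal antiprism has $4^q$ smoothings, and for $q\ge4$ they form at least $4^q/4q$ symmetry classes. The number of manifolds is much smaller.

**Theorem C.** *For $q\ge5$, the smoothings of the intersection associated with the $q$-gonal antiprism fall into exactly $p(2q)+1$ homeomorphism types.*

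To my knowledge all three theorems are new, and Theorem A is new already in the smooth case. We use uniqueness of the prime and JSJ decompositions and Mostow–Prasad rigidity as stated in [AFW, Chapter 1].

## 2. Cutting and twisting

Let $K$ be a marked sphere and $V$ its set of unmarked vertices. Let $X(K)$ be a 3-ball whose boundary carries the dual decomposition, with a face $F_x$ for each vertex $x$. Put
$$M(K)=X(K)\times(\mathbb Z/2)^V/\sim,\qquad (y,g)\sim(y,g+s_x)\ \text{ for } x\in V,\ y\in F_x,$$
where the $s_x$ are the standard generators. This is a compact connected orientable 3-manifold, and each $s_x$ acts on it reversing orientation. Its boundary consists of tori lying over the marked faces. Collapsing each boundary torus of $M(K(P))$ to a point gives $Z(P)$.

An unmarked square $\gamma=(a,b,c,d)$ determines a quadrilateral disc $D\subset X(K)$ with sides in $F_a,F_b,F_c,F_d$. Cutting along $D$ gives $X(K_1)$ and $X(K_2)$. Here $K_1,K_2$ are the two sides of $\gamma$, each closed up by a new *cone vertex*. The preimage of $D$ in $M(K)$ is
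$$C_{ac}\times C_{bd}\times(\mathbb Z/2)^{V\setminus\gamma},$$
where $C_{ac}=[0,1]\times(\mathbb Z/2)^{\{a,c\}}/\sim$ is a circle made of four arcs, and likewise $C_{bd}$.

So each torus over $D$ has two *distinguished slopes*, labelled by the diagonals of $\gamma$. The same holds over a marked face. The group $(\mathbb Z/2)^V$ preserves these labels.

The next lemma adapts Bosio's argument [Bo] to the real case.

**Lemma 2.1.** *A twist does not change the homeomorphism type of $M(K)$.*

*Proof.* Let $M_1,M_2$ be the preimages of the two sides of $D$. The twisted manifold is obtained by regluing them by the map $h$ that acts on $C_{ac}$ as
$$(t,\varepsilon_a,\varepsilon_c)\mapsto(1-t,\varepsilon_c,\varepsilon_a)$$
and is the identity on the other factors. The map $s_a$ also acts only on $C_{ac}$. Both maps reverse the orientation of that circle, so $s_ah$ is isotopic to the identity. Since $s_a$ extends over $M_2$, the gluings by $h$, by $s_ah$ and by the identity give homeomorphic manifolds. ∎

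## 3. Proof of Theorem B

An isometric involution of a connected complete Riemannian manifold is *dissecting* if its fixed set, its *mirror*, disconnects the manifold. We use two standard facts.

**(F1)** ([Da, §10.1]; see also [AKLM].) Let $W$ be a finite group generated by dissecting involutions. Call the closures of the components of the complement of all its mirrors *chambers*. Then $W$ acts simply transitively on the chambers. The involutions in the facets of any chamber form a Coxeter generating set, and their conjugates are exactly the dissecting involutions in $W$.

**(F2)** ([Vi].) The reflection group of a finite-volume Coxeter polytope in $\mathbb H^d$, $d\ge2$, preserves no nonzero proper subspace of $\mathbb R^{d,1}$. In particular, the facet normals cannot be split into two nonempty mutually orthogonal families.

Let $R\subset\mathbb H^d$, $d\ge3$, be right-angled of finite volume, with facets $F_1,\dots,F_m$. We have $m\ge5$, since (F2) excludes a right-angled tetrahedron. Regard $R$ as a tile of $Y=Y(R)$, and let $G=\langle s_1,\dots,s_m\rangle$ be the deck group. The fixed set of $s_i$ is the preimage of $F_i$, and it disconnects $Y$.

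**Proposition 3.1.** *The only dissecting involutions of $Y$ are $s_1,\dots,s_m$.*

*Proof.* Suppose $t$ is another. Then $t\notin G$, since the other nontrivial elements of $G$ have fixed sets of codimension at least two.

The isometry group of $Y$ is finite, so $W=\langle G,t\rangle$ is a finite Coxeter group by (F1). In its standard Euclidean representation choose unit roots $e_i$ for $s_i$ and $\alpha$ for $t$. The $e_i$ are orthonormal. Put
$$I=\{i:\langle\alpha,e_i\rangle=0\}.$$
For $i\in I$, the element $s_i$ is central in $W$.

*Step 1: $I$ is nonempty.* Otherwise $W$ is irreducible of rank at least $m\ge5$, so it has type $A$, $B$, $D$ or $E$. In these types, non-orthogonal unit roots have inner product at least $1/2$ in absolute value. Then $1\ge\sum_i\langle\alpha,e_i\rangle^2\ge5/4$, which is absurd.

*Step 2: for some $j\notin I$, all conjugates of $s_j$ in $W$ lie in $G$.* The mirrors of $W$ lift to a locally finite family of hyperplanes in $\mathbb H^d$, invariant under reflection in each of its members. Hence the chambers contained in $R$ are convex Coxeter polytopes of finite volume, and they tile $R$.

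Let $i\in I$. As $s_i$ is central, (F1) shows that it belongs to the Coxeter generating set of every chamber. So every chamber in $R$ has a facet contained in $F_i$.

Fix a chamber $C\subset R$. Let $\Phi$ be a facet of $C$ contained in no $F_i$ with $i\in I$. Such facets exist because $W\ne G$. Let $r\in W$ be the involution in $\Phi$, and suppose that $wrw^{-1}\notin G$ for some $w\in W$.

Multiplying $w$ on the left by an element of $G$, we may assume $wC\subset R$. Then $w\Phi\not\subset\partial R$, so its hyperplane $\Pi$ has chambers of $R$ on both sides. For each $i\in I$ these chambers have facets in $F_i$, so $\Pi$ crosses $F_i$. The crossing is orthogonal because $s_i$ commutes with $wrw^{-1}$. The isometry $w^{-1}:wC\to C$ carries the facet fixed by $s_i$ to the facet fixed by $s_i$. Therefore the normal of $\Phi$ is orthogonal to the normal of $F_i$ for every $i\in I$.

By Step 1 and (F2) applied to $C$, this cannot hold for all such $\Phi$. So for one of them all conjugates of $r$ lie in $G$. Then $r=s_j$ with $j\notin I$.

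*Step 3: contradiction.* By Step 2, $ts_jt=s_l$ for some $l\ne j$. Thus $t(e_j)=\pm e_l$ and $\alpha$ is proportional to $e_j\mp e_l$. So $I$ consists of all indices other than $j,l$.

In particular $t$ normalizes $G$ and $|W|=2|G|$. Hence $R$ consists of two chambers, exchanged by an involution in the coset $Gt$. This involution is a symmetry of $R$ that exchanges $F_j,F_l$ and preserves every other facet. If $\nu_i\in\mathbb R^{d,1}$ are the outward unit normals, it follows that $\nu_j-\nu_l$ is orthogonal to $\nu_i$ for all $i\in I$.

The orthogonal projection of $\nu_j-\nu_l$ to $\nu_j^\perp$ is
$$\xi=-\nu_l+\langle\nu_l,\nu_j\rangle\nu_j\ne0.$$
The facet $F_j$ is a right-angled polytope of finite volume and dimension $d-1\ge2$. Its facet normals are the $\nu_i$ with $F_i$ adjacent to $F_j$. Those with $i\in I$ are orthogonal to $\xi$. If $F_l$ is adjacent to $F_j$, then $\nu_l=-\xi$. So the reflection group of $F_j$ preserves the line $\mathbb R\xi$, contradicting (F2). ∎

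By the proposition, an isometry $Y(R)\to Y(R')$ conjugates the set $\{s_i\}$ to the set $\{s_i'\}$. It therefore carries tiles to tiles. After composition with a deck transformation it carries $R$ to $R'$, and it is determined by this restriction. Conversely, every isometry $R\to R'$ induces an isometry of the covers. This proves Theorem B.

## 4. Blocks

For unmarked spheres, the decomposition in this section is that of [Er2], which builds on [DO]. We prove its existence in the marked setting.

When a marked sphere is cut along unmarked squares, call the marked vertices and the cone vertices *holes*. Each part $L$ is again a marked sphere if all its holes are regarded as marked, and $M(L)$ is understood in this sense. Parts of a flag sphere are flag.

In a flag sphere, links have no chords and all degrees are at least four. Call a square *essential* if each side has at least two interior vertices. Every other square is the link of a vertex. A *bipyramid* is the suspension of a cycle, its *equator*, from two *poles*.

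**Lemma 4.1.** *Let $L$ be flag and not a bipyramid, and suppose every essential square contains a hole. Then $L$ has no essential square, and no two vertices of degree four are adjacent.*

*Proof.* We first show: if non-adjacent vertices $a,c$ have at least four common neighbours, then there is an essential square $(a,z,c,z')$ in which $z,z'$ are not holes.

The paths of length two from $a$ to $c$ divide $S^2$ into quadrilateral regions. As $L$ is not a bipyramid, some region has an interior vertex. Let $(a,z,c,z')$ be its boundary. An edge $zz'$ cannot lie outside the region, by planarity, or inside it, by flagness. So the boundary is a square.

The arc of the link of $z$ from $a$ to $c$ inside the region has at least two inner vertices, since a single one would be a further common neighbour. Thus $\deg z\ge5$, and likewise $\deg z'\ge5$, so neither is a hole. The region has at least two interior vertices, and at least two common neighbours lie outside it. This proves the claim.

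Now suppose $(u,a,b,c)$ is an essential square and $u$ is a hole. Then $a,c$ are not holes. They have four common neighbours: $u$, $b$ and the other two neighbours of $u$. The claim gives an essential square without holes, a contradiction. So there are no essential squares.

Finally, adjacent vertices $x,y$ of degree four would have links $(a,y,c,x')$ and $(a,x,c,y')$. Then $x',x,y,y'$ would be four distinct common neighbours of $a,c$, and the claim would again give an essential square. ∎

Consider a decomposition of $K$ obtained by successive cuts along squares without holes. Its parts, the *blocks* $L_v$, are indexed by the vertices of a tree $\mathcal T$. The edges of $\mathcal T$ correspond to the cutting squares. Call the decomposition *reduced* if each block has one of the following types.

- **Hyperbolic:** it is not a bipyramid, it has no essential square, and its holes are exactly its vertices of degree four.
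- **Seifert:** it is a bipyramid with equator of length at least five. We require that the pole pairs of two adjacent Seifert blocks be different diagonals of their common square.
- **Thin:** it is an octahedron with one hole, attached there to a hyperbolic block.

**Lemma 4.2.** *Every flag marked sphere other than an octahedron has a reduced decomposition.*

*Proof.* Cut along essential squares without holes as long as possible. Each cut produces two smaller spheres with at least seven vertices, so the process stops. Whenever two adjacent bipyramids have the same poles, reglue them into one bipyramid.

Lemma 4.1 applies to the other blocks. In each of them, cut along the link of every vertex of degree four that is not a hole. These links contain no holes. Each such cut replaces the vertex by a hole and splits off a thin block. ∎

We now describe the manifolds of the blocks.

For a hyperbolic block $L$, Andreev's theorem realizes $X(L)$, with the faces of the holes collapsed to ideal vertices, as a right-angled polyhedron $R\subset\mathbb H^3$ of finite volume. See [An], and [DO, §10.3] or [Er1] for this formulation. The interior of $M(L)$ is $Y(R)$.

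For a thin block, $M(L)=T^2\times[0,1]$.

For a Seifert block, all holes lie on the equator. Suppose the equator has $h$ holes and $a$ other vertices. Since $h\le a$ and $a+h\ge5$, we have $a\ge3$. Then $M(L)=\Sigma\times S^1$, where $\Sigma$ is an orientable surface with $h2^{a-2}$ boundary circles and
$$\chi(\Sigma)=2^{a-2}(4-a-h)<0.$$
Capping the boundary circles gives Euler characteristic $2^{a-2}(4-a)$, which is strictly decreasing for $a\ge3$. So the homeomorphism type of $M(L)$ determines $a$ and $h$.

On each boundary torus of $\Sigma\times S^1$, the fibre has the slope labelled by the pole pair. The fibre generates the centre of $\pi_1$, so homeomorphisms between such manifolds preserve this slope.

## 5. The flag case

**Proposition 5.1.** *Let $K,K'$ be flag marked spheres with reduced decompositions, and suppose $M(K)\cong M(K')$. Then there are an isomorphism $f:\mathcal T\to\mathcal T'$ preserving the types of blocks, and bijections $d_e$ from the diagonals of each square $e$ to those of $f(e)$, with the following properties.*

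1. *If $L_v$ is hyperbolic, there is an isomorphism $\theta_v:L_v\to L'_{f(v)}$ preserving marked vertices. For each edge $e$ at $v$, it sends the cone vertex of $e$ to that of $f(e)$ and induces $d_e$.*
2. *If $L_v$ is Seifert, then $L_v$ and $L'_{f(v)}$ have the same numbers $a,h$. For each edge $e$ at $v$, the map $d_e$ sends pole pair to pole pair.*

*Proof.* Let $\varphi:M(K)\to M(K')$ be a homeomorphism.

*Step 1: the graph of pieces.* Let $V_v\subset V$ be the set of vertices of $L_v$ that are not holes, and let $V_e$ be the vertex set of the square $e$. Always $|V_v|\ge5$. By construction,
$$V_v\cap V_w=V_e\ \text{ for }e=vw,\qquad V_u\cap V_w\subset V_v\ \text{ for distinct neighbours }u,w\text{ of }v.\tag{1}$$

The tori over the cutting discs divide $M(K)$ into *pieces*. Let $\Gamma$ be the graph whose vertices are the pieces and whose edges are these tori. It projects to $\mathcal T$. The pieces over $v$ are copies of $M(L_v)$, indexed by $(\mathbb Z/2)^{V\setminus V_v}$. The tori over $e$ are indexed by $(\mathbb Z/2)^{V\setminus V_e}$. Incidence is given by restriction of indices.

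Let $e=vw$. By (1), a piece over $v$ and a piece over $w$ are adjacent exactly when their indices agree outside $V_v\cup V_w$, and then they share exactly one torus. So the preimage of $e$ in $\Gamma$ is a disjoint union of complete bipartite graphs. Their parts have sizes $2^{|V_w|-4}\ge2$ and $2^{|V_v|-4}\ge2$.

*Step 2: $\varphi$ may be assumed to carry pieces to pieces.* All pieces are irreducible with incompressible boundary. Hence $M(K)$ is irreducible and the tori are incompressible.

Replace the two boundary tori of each thin piece by its middle torus. The complementary components are now hyperbolic, or of the form $\Sigma\times S^1$ with $\chi(\Sigma)<0$. The fibres of adjacent Seifert components do not match. This is therefore the JSJ decomposition [AFW, §1.6], and after an isotopy $\varphi$ respects it.

A middle torus joins two pieces over the same hyperbolic vertex $v$. By Step 1, these two pieces are joined by $2^{|V_v|-4}\ge2$ middle tori. Any other JSJ torus joins pieces over different vertices of $\mathcal T$, and is the only JSJ torus between them. So $\varphi$ carries the set of middle tori onto the set of middle tori.

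By uniqueness of regular neighbourhoods, we may assume that $\varphi$ carries pieces to pieces. It preserves their types and induces an isomorphism $\Gamma\to\Gamma'$.

*Step 3: recovering the tree.* We claim that two distinct edges at a vertex of $\Gamma$ lie over the same edge of $\mathcal T$ if and only if they lie on a common 4-cycle.

The forward implication follows from Step 1. For the converse, let $\tilde u,\tilde v,\tilde w,\tilde z$ be a 4-cycle over $u,v,w,z$ with $u\ne w$. Since $\mathcal T$ is a tree, $z=v$. The indices of $\tilde v$ and $\tilde z$ agree outside $V_v\cup V_u$ and also outside $V_v\cup V_w$. By (1) they agree outside $V_v$. So $\tilde v=\tilde z$, a contradiction.

Let $M_v$ and $T_e$ be the pieces and tori of index zero. They form a copy of $\mathcal T$ in $\Gamma$. Define $f$ as the composite
$$\mathcal T\hookrightarrow\Gamma\xrightarrow{\ \varphi\ }\Gamma'\to\mathcal T'.$$
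By the claim, $f$ maps the edges at $v$ bijectively to the edges at $f(v)$. So $f$ is a covering of trees, hence an isomorphism.

*Step 4: the blocks.* Let $L_v$ be hyperbolic. By Mostow–Prasad rigidity, the restriction of $\varphi$ to the interior of $M_v$ is homotopic to an isometry. Cusp subgroups are self-normalizing, and distinct cusps have non-conjugate subgroups. So the two maps induce the same bijection on boundary tori and on their slopes.

By Theorem B, the isometry is induced, up to a deck transformation, by an isomorphism $\theta_v:L_v\to L'_{f(v)}$. Thus $\varphi$ takes the tori over a hole $x$ to tori over $\theta_v(x)$. It takes the slope labelled by a diagonal $\delta$ to the slope labelled by $\theta_v(\delta)$. In particular, $\theta_v$ preserves marked vertices and sends the cone vertex of $e$ to that of $f(e)$.

If $L_v$ is Seifert, then $a$, $h$ and the fibre slopes are preserved, by Section 4.

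Every edge $e$ either has a hyperbolic end, or has two Seifert ends whose fibres give the two distinguished slopes. In both cases $\varphi$ carries the distinguished slopes of $T_e$ to those of $\varphi(T_e)$. This defines $d_e$, and both assertions follow. ∎

**Theorem 5.2.** *Let $K,K'$ be flag marked spheres satisfying $(*)$. Then $M(K)$ is irreducible with infinite fundamental group. Moreover, $M(K)\cong M(K')$ if and only if $K$ and $K'$ are twist-equivalent.*

*Proof.* By $(*)$, an octahedron has at most one marked vertex, so it gives $T^3$ or $T^2\times[0,1]$. In every other case, Step 2 above shows that $M(K)$ is irreducible and contains a $\pi_1$-injective piece with nonabelian fundamental group. In view of Lemma 2.1, it remains to deduce twist-equivalence from Proposition 5.1.

Consider a Seifert block with poles $N,S$. The $a$ equatorial vertices that are not holes divide the equator into $a$ *gaps*. Each gap is an edge or contains one hole.

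Suppose $a\ge4$, and let $x,y,z$ be consecutive among these $a$ vertices. Then $(N,x,S,z)$ is a square of the block. It is also a square of $K$, since the cutting cycles have no chords. The twist exchanging $x,z$ transposes the two gaps next to $y$, together with everything attached to them. The other blocks are unchanged. So is the matching of diagonals across each edge of $\mathcal T$, if we name the two diagonals at a hole of this block "polar" and "equatorial".

Hence twists arrange the gaps in any order when $a\ge4$. When $a=3$, all orders are already isomorphic.

By assertion 2, corresponding Seifert blocks have equally many gaps and holes. They have equally many cone vertices because $f$ is an isomorphism. So, after twisting $K$, each Seifert block also has an isomorphism $\theta_v$ with the properties in assertion 1. A thin block has one too, since every symmetry of the link of its hole extends over it.

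Identify corresponding blocks by the maps $\theta_v$. Then $K$ and $K'$ are glued from the same blocks along the same tree, and at each edge the two gluing maps induce the same bijection on diagonals. They therefore differ by an automorphism of the square that preserves each diagonal. Such an automorphism is realized by at most two twists. ∎

## 6. Proof of Theorem A

**The manifolds $M(K)$.** Let $K=K(P)$ have summands $K_1,\dots,K_r$, where $K_i$ has $m_i$ unmarked vertices. Then
$$m-3=\sum_i(m_i-3).\tag{2}$$
Cut $X(K)$ along the $r-1$ triangular discs separating the summands. Over each disc lie $2^{m-3}$ spheres. Over the $i$-th part lie $2^{m-m_i}$ copies of $M(K_i)$ with open balls removed. As in [GL, Er2], it follows that
$$M(K)\cong\Big(\mathop{\#}_{i}\,2^{m-m_i}M(K_i)\Big)\ \#\ b\,(S^1\times S^2),\qquad b=1+(r-1)2^{m-3}-\sum_i2^{m-m_i}.\tag{3}$$
All the factors admit orientation-reversing homeomorphisms, so the connected sum is unambiguous. By (2), (3) and Lemma 2.1, the twist classes of the summands determine $m$ and $M(K)$.

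For the converse, let $t$ be the number of tetrahedral summands; each has $M(K_i)=S^3$. For a twist class $c$ of flag summands, let $n_c$ be its multiplicity and $m_c$ its number of unmarked vertices. By Theorem 5.2 and uniqueness of the prime decomposition, $M(K)$ determines $b$ and all the numbers $2^mn_c$. Formula (3) gives
$$b-1=2^{m-4}(t-2)+\sum_c2^{m-3}n_c\,(1-2^{3-m_c}),$$
so $M(K)$ also determines $2^m(t-2)$. By (2) it then determines
$$2^m(m-5)=2^m(t-2)+\sum_c2^mn_c\,(m_c-3).$$
The left side is strictly increasing for $m\ge4$. Hence $M(K)$ determines $m$, and so also $t$ and every $n_c$.

**The spaces $Z(P)$.** Clearly $M(K)$ determines $Z(P)$. Conversely, the set of manifold points of $Z(P)$ is the interior of $M(K)$. Compact 3-manifolds with homeomorphic interiors are homeomorphic [Ed]. This proves the theorem when $\tau=\kappa=0$.

**The general case.** The space $Z$ is obtained by reflecting $P$ in all $n$ coordinate hyperplanes, so it has $2^\kappa$ homeomorphic components. Let $w_1,\dots,w_\tau$ be the distinct trivalent vertices lying in an extra hyperplane. Each component consists of copies of $Z(P)$ indexed by $(\mathbb Z/2)^\tau$. Two copies whose indices differ only in position $i$ are identified at the $2^{m-3}$ points over $w_i$.

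The identified points are exactly the local cut points of $Z$. Removing them leaves $2^{\kappa+\tau}$ components, each with end compactification $Z(P)$. Thus $Z$ determines $\kappa$, $\tau$ and $Z(P)$, which proves necessity.

Conversely, suppose the stated data agree. Then $m=m'$ and there is a homeomorphism $Z(P)\to Z(P')$. Compactly supported homeomorphisms of a connected 3-manifold act transitively on tuples of distinct points of any given length. So we may assume that the points over $w_i$ go to the points over $w_i'$ for every $i$. Using this homeomorphism on every copy gives $Z\cong Z'$. ∎

**Corollary 6.1.** *The number $n$ of variables is a topological invariant of $Z$. If $P$ has the combinatorial type of a right-angled hyperbolic polyhedron of finite volume, then $Z(P')\cong Z(P)$ only when $P'$ is combinatorially equivalent to $P$.*

*Proof.* The numbers $m,\tau,\kappa$ are invariants. For the second statement, $K(P)$ is flag and all its squares are vertex links [Er1]. A twist along a vertex link does not change the isomorphism type. ∎

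The second statement applies to the triangular bipyramid, the octahedron and the rhombic dodecahedron of [ALL1].

## 7. Proof of Theorem C

The smoothings of $Z(P)$ correspond to the choices of a diagonal in each quadrangle of the decomposition dual to $\partial P$ [ALL1, §4]. Each choice gives an unmarked sphere $K$, and the smoothing is $M(K)$.

For the antiprism, the dual decomposition has vertices $N$, $S$ and a cycle $v_i$, $i\in\mathbb Z/2q$. The vertex $v_i$ is joined to $N$ for even $i$ and to $S$ for odd $i$. The $i$-th quadrangle is $(X,v_{i-1},v_i,v_{i+1})$, where $X\in\{N,S\}$ is not joined to $v_i$.

Call $i$ a *spoke* if the diagonal $Xv_i$ is chosen. The spokes divide the cycle into arcs, whose lengths form a partition $\lambda$ of $2q$. Put $\lambda=\varnothing$ if there are no spokes. All $p(2q)+1$ values of $\lambda$ occur. We show that $\lambda$ is a complete invariant.

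### Equal partitions give homeomorphic manifolds

Let $s$ be the number of spokes. The symmetries of the antiprism act on $\mathbb Z/2q$ as the full dihedral group. So for $s\le3$, the partition determines $K$.

For $s\ge4$, let $x,y,z$ be consecutive spokes. Then $(N,v_x,S,v_z)$ is a square. Twist it by exchanging $v_x,v_z$, and also by exchanging $N,S$ if $z-x$ is odd. The result is the smoothing in which the two arcs next to $y$ are transposed. Lemma 2.1 now shows that $\lambda$ determines $M(K)$.

### Short cycles

Since $2q\ge10$, a cycle of length at most four among the $v_i$ cannot wind around $\mathbb Z/2q$. Such a 3-cycle is a face. Such a 4-cycle has a chord, joining the two neighbours of its lowest vertex.

Let $X\in\{N,S\}$. A 3-cycle through $X$ bounds a face unless it is $(X,v_a,v_{a+2})$ with $a,a+2$ consecutive spokes and $X$ adjacent to $v_{a+1}$. In that case it is the link of $v_{a+1}$. Thus $K$ has one tetrahedral summand for each part equal to 2. It has one flag summand $K^\circ$, obtained by deleting these vertices of degree three.

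Consider a square $(X,v_a,v_b,v_c)$. Here $b$ is not a spoke, so $v_{b-1}v_{b+1}$ is an edge. Since $v_a,v_c$ are not adjacent, we may assume by symmetry that $a=b-2$ and $c\in\{b+1,b+2\}$. By parity, $a$ is a spoke. If $c=b+1$, the square is the link of $v_{b-1}$. If $c=b+2$, then $a,c$ are consecutive spokes, bounding a part equal to 4.

Every remaining square is $(N,v_a,S,v_c)$ with $a,c$ spokes.

### The reduced decomposition of $K^\circ$

A part $k\ge3$ gives a disc with vertices $N,S,v_0,\dots,v_k$, after reindexing. Coning its boundary $(N,v_0,S,v_k)$ from a vertex $o$ gives a sphere $B_k$. It decomposes into the following *branch* of blocks.

- $B_3$ is a pentagonal bipyramid with poles $v_0,v_3$.
- $B_4$ is a chain of two pentagonal bipyramids. The first has poles $v_0,v_4$. The second has poles $v_2,X$, where $X\in\{N,S\}$ is not adjacent to $v_2$.
- For $k\ge5$, no square passes through $o$, so the calculation above shows that all squares of $B_k$ are links. The vertices of degree four are $o,v_1,v_{k-1}$. The branch is a hyperbolic block isomorphic to $B_k$, with $k+4$ vertices, together with two thin blocks.

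In $B_k$ with $k\ge6$, the vertices $v_0,v_k$ have degree five, while one of $N,S$ has degree at least six.

Let $r$ be the number of parts that are at least 3. Since $2q\ge10$, the following cases are exhaustive.

**(a)** $s+r\ge5$. The branches are attached to a *central* bipyramid, with poles $N,S$ and equator of length $s+r$.

**(b)** $s=r=2$. The two branches are attached to each other. At least one part is at least 5.

**(c)** $s=3$, $r=1$. Then $K^\circ\cong B_k$ with $k\ge6$. There are one hyperbolic block and three thin blocks.

**(d)** $\lambda$ is $(2q)$, $(2q-1,1)$ or $(2q-2,2)$. There are no essential squares, and there are two vertices of degree four. So there are one hyperbolic block and two thin blocks.

**(e)** $\lambda=\varnothing$. There is a single block, which is hyperbolic.

### The manifold determines the partition

By Section 6, $M(K)$ determines $M(K^\circ)$ and the number of parts equal to 2. We may therefore also use the data of Proposition 5.1 for $K^\circ$.

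Suppose first that there is no Seifert block. If there are two hyperbolic blocks, we are in case (b), and their sizes give $\lambda$. Otherwise the number of thin blocks distinguishes (c), (d) and (e). The number of parts equal to 2 then determines $\lambda$, except for the pair $(2q)$ and $(2q-1,1)$. The two holes of the hyperbolic block have a common neighbour for $(2q)$, and have none for $(2q-1,1)$.

Suppose now that there is a Seifert block. If we can recognize case (a) and its central block, then the branches give all parts that are at least 3. The parts equal to 2 are known, and the sum $2q$ gives the rest.

If there is no hyperbolic block, all parts are at most 4. Then $2(s+r)\ge2q$, with equality only when all parts are 2 or 4. So we are in case (a). If some equator has length greater than five, that block is the centre. Otherwise $s+r=q=5$, all parts are 2 or 4, and the number of parts equal to 2 determines $\lambda$.

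If there is a hyperbolic block, exactly one Seifert block is adjacent to a hyperbolic block. It is the centre of case (a), unless $\lambda=(k,3)$ or $(k,4)$ with $k\ge6$. In these two exceptional cases, both poles of that Seifert block have degree five in $B_k$. This never holds for a central block attached to $B_k$ with $k\ge6$. So Proposition 5.1 recognizes the exceptional cases, and in them $k$ determines $\lambda$.

Thus $M(K)$ determines $\lambda$, and there are exactly $p(2q)+1$ homeomorphism types. ∎
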